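# The exact decay rate of spectral gaps of Hill and Dirac operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Subexponential decay of the spectral gaps of a periodic Hill or Dirac operator is known to correspond exactly to smoothness of the potential. This correspondence fails at exponential rates, and we find what replaces it. For every complex $L^2$ potential, the exponential decay rate equals the width of the largest symmetric strip in which the potential and all solutions of the eigenvalue equation are meromorphic. For every entire Hill potential we also determine the superexponential rate, with the exact constant, and prove a converse. Applications include a Painlevé property for the periodic KdV and cubic NLS equations.

## 1. Introduction

Let $L$ be the Hill operator $-d^2/dx^2+v$ or the Dirac operator

$$i\sigma\frac d{dx}+v,\qquad \sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad v=\begin{pmatrix}0&P\\Q&0\end{pmatrix}.$$

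The potential is complex valued, $\pi$-periodic and locally in $L^2$. The Dirichlet condition at $0$ and $\pi$ is $y=0$ in the Hill case and $y_1=y_2$ in the Dirac case.

For large $|n|$ there are, near $n^2$ (Hill) or $n$ (Dirac), two periodic or antiperiodic eigenvalues $\lambda_n^\pm$ and one Dirichlet eigenvalue $\mu_n$. Put

$$\gamma_n=\lambda_n^+-\lambda_n^-,\qquad \delta_n=\mu_n-\lambda_n^+,\qquad \Delta_n=|\gamma_n|+|\delta_n|.$$

In the Hill case set $\Delta_{-n}=\Delta_n$. If $L$ is self-adjoint, then $\gamma_n\le\Delta_n\le2\gamma_n$, so the theorems below are statements about gap lengths.

### 1.1. Known results

The relation between $\Delta_n$ and the regularity of $v$ was developed by Hochstadt [Ho], Marchenko and Ostrovskii [MO], Trubowitz [Tr], Tkachenko [Tk], Kappeler and Mityagin [KM], Djakov and Mityagin [DM2], and Pöschel [P]. The best general results I know are as follows.

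* **Subexponential decay.** For regular subexponential submultiplicative weights, $(\Delta_n)$ lies in the weighted $\ell^2$ space if and only if the Fourier coefficients of $v$ do [DM2, P].
* **Exponential decay.** If $v$ is holomorphic for $|\operatorname{Im}x|<r$, then $\limsup\Delta_n^{1/|n|}\le e^{-2r}$. Conversely, exponential decay implies holomorphy in *some* strip. This converse cannot retain the rate, because finite-gap potentials have poles [P, §1].
* **Entire potentials.** There are upper bounds for the gaps, and examples showing that their order cannot be improved [DM1], [P, Theorem 6].

Precise asymptotics are known for special potentials. They include the Mathieu potential (Harrell [Ha], Avron and Simon [AS], refined in [An]), real trigonometric polynomials (Grigis [Gr]), and a meromorphic case (Ramond [Ra]). Djakov and Mityagin [DM5] treat several families of complex trigonometric polynomials, using general formulas that require a nondegeneracy hypothesis.

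### 1.2. New results

Let $S_h=\{|\operatorname{Im}x|<h\}$. Call $v$ **monodromy-free** in a strip containing $\mathbb R$ if $v$ and every solution of $Ly=\lambda y$, for every $\lambda\in\mathbb C$, extend meromorphically to that strip. Define

$$h(v)=\sup\{h>0:\ v\text{ is monodromy-free in }S_h\}\in[0,\infty],\qquad \sup\emptyset=0.$$

**Theorem 1.** *For every Hill or Dirac operator as above,*

$$\limsup_{|n|\to\infty}\Delta_n^{1/|n|}=e^{-2h(v)}.$$

*In particular, $\Delta_n$ decays faster than every exponential if and only if $v$ is monodromy-free in $\mathbb C$.*

For Hill operators, $h(v)$ can be read off from $v$. By [DG, Proposition 3.3], all solutions are meromorphic at a pole $x_0$, for all $\lambda$, exactly when

$$v=\sum_{j\ge-2}c_j(x-x_0)^j,\qquad c_{-2}=m(m+1),\qquad c_{-1}=c_1=\dots=c_{2m-1}=0$$

for an integer $m\ge1$. So the exponential rate ignores these poles and detects every other singularity. For example,

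$$v=\frac2{\sin^2(x-i)}+\frac1{\sin^2(x+2i)}+\frac1{\sin^2(x-4i)}$$

is even about its pole $i$ and has $h(v)=2$. Its Fourier coefficients decay at the rate $e^{-2|n|}$, whereas $\limsup\Delta_n^{1/n}=e^{-4}$.

For a nonconstant entire function $u=\sum u_je^{2ijx}$, define

$$N=\sup\{|j|:u_j\ne0\}\le\infty,\qquad \mathcal M(y)=\max_{|\operatorname{Im}x|\le y}|u(x)|.$$

We call $N$ the degree of $u$.

**Theorem 2.** *Let $L$ be a Hill operator with nonconstant entire potential $u=v$. For large $|n|$ define $y_n$ by $\mathcal M(y_n)=n^2$. Then*

$$\limsup_{|n|\to\infty}\ e^{2y_n}\Delta_n^{1/|n|}=(e/2)^{2/N},$$

*where the right side is $1$ if $N=\infty$. The same holds for Dirac operators, with $u=PQ$, if $P,Q$ are trigonometric polynomials and $PQ$ is nonconstant.*

For $N<\infty$ put $A=\max(|u_N|,|u_{-N}|)$. Then $\mathcal M(y)\sim Ae^{2Ny}$, and the formula reads

$$\limsup_{|n|\to\infty}|n|^{2/N}\Delta_n^{1/|n|}=(e^2A/4)^{1/N}.\tag{1.1}$$

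For real Hill potentials of finite degree, and for the families in [DM5], this overlaps with the asymptotics cited above. Here no genericity or symmetry is assumed, and $N=\infty$ is allowed.

The gaps also determine the growth of an entire potential.

**Theorem 3.** *Let $B>0$ be nondecreasing on $[0,\infty)$, with $\log B$ convex and $y^{-1}\log B(y)\to\infty$. Define $y_n$ by $B(y_n)=n^2$. For a Hill operator with entire potential $u=v$, the following are equivalent.*

1. *For every $\varepsilon>0$, $\mathcal M(y)\le B(y+\varepsilon)$ for all large $y$.*
2. *$\Delta_n\le\exp(-2ny_n+o(n))$ as $n\to+\infty$.*

The implication (1)⇒(2) is of the type found in [DM1, P]. The main new point is the converse.

**Corollary 4.** *The degree of a nonconstant entire Hill potential is*

$$N=\limsup_{n\to\infty}\frac{2n\log n}{\log(1/\Delta_n)}.$$

*In particular, the only entire potentials with Mathieu-type decay $\Delta_n\le C^n/(n!)^2$ are $v_0+v_1e^{2ix}+v_{-1}e^{-2ix}$.*

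**Corollary 5.** *The width $h$ is conserved by smooth periodic solutions of the real KdV equation $v_t=6vv_x-v_{xxx}$. It is also conserved by those of $i\psi_t=-\psi_{xx}\pm2|\psi|^2\psi$, with $(P,Q)=(\psi,\pm\bar\psi)$.*

*Hence data holomorphic in $S_r$, $r\le\infty$, give solutions that are meromorphic in $S_r$ at every real time. If the KdV datum is a nonconstant trigonometric polynomial, the solution has complex poles at all times outside a discrete set.*

Domrin [Do] proved global meromorphy in $x$ for solutions that are locally holomorphic in both $x$ and $t$. Rybkin [Ry] proved meromorphy for KdV on the line under a decay condition. Corollary 5 needs neither hypothesis.

**Corollary 6.** *Suppose that either*

* *$v$ is real analytic, and the maximal strip $-h_-<\operatorname{Im}x<h_+$ in which it is monodromy-free has $h_+\ne h_-$; or*
* *$v$ is as in Theorem 2, with $N<\infty$ and $|u_N|\ne|u_{-N}|$.*

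*Then, for some $\theta<1$, we have $|\gamma_n|<\theta^{|n|}|\delta_n|$ infinitely often. The periodic and antiperiodic problems cannot both have a Riesz basis of eigenfunctions.*

Obstructions of this kind were found for particular trigonometric polynomials in [DM3].

The upper limits in Theorems 1 and 2 need not be limits: a Hill potential of period $\pi/2$ has $\Delta_n=0$ for large odd $n$. Our results concern $n$-th root asymptotics. We do not characterize endpoint conditions such as $\sum e^{4h|n|}\Delta_n^2<\infty$.

### 1.3. Method

The main step in Theorem 1 is to write the kernel of a Gelfand–Levitan–Marchenko equation as a sum of integrals over circles whose radii are comparable to $\Delta_n$, up to powers of $n$. The kernel is then holomorphic in the full strip. The only singularities of $v$ come from zeros of a Fredholm determinant. Theorem 3 follows from a growth estimate for this determinant, and (1.1) from a trace formula evaluated on a suitable complex curve.

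The integral equation, the determinant formula for the potential (associated with Dyson), and trace formulas are classical. We derive the versions we need. Holomorphic Fredholm families are also used to prove meromorphy in [Do, Ry]. The link between meromorphic solutions and the finite-gap property of elliptic potentials is due to Gesztesy and Weikard [GW].

## 2. Preliminaries

Both eigenvalue equations have the form

$$Y'=(-ik\sigma+V)Y,\qquad V=\begin{pmatrix}0&p\\q&0\end{pmatrix}.\tag{2.1}$$

For Dirac operators take $k=\lambda$ and $(p,q)=(iP,-iQ)$. For Hill operators take $k^2=\lambda$, $Y=(y'-iky,\,y)^T$ and $(p,q)=(v,1)$. In both cases $u=pq$.

Let $\Phi(x,k)$ be the fundamental matrix with $\Phi(0,k)=I$. Its determinant is $1$. We use the following standard facts; see [GK, Chapter I] and [Ma, Chapter 1]. Uniformly for $x$ in bounded subsets of $[0,\infty)$,

$$\Phi(x,k)=e^{-ikx\sigma}+o(e^{x|\operatorname{Im}k|})\qquad(|k|\to\infty).\tag{2.2}$$

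For each $x>0$, successive approximation gives $K(x,\cdot)\in L^2(-x,x)$ such that

$$\Phi(x,k)=e^{-ikx\sigma}+\int_{-x}^xK(x,t)e^{-ikt\sigma}\,dt.\tag{2.3}$$

If $V$ is smooth, so is $K$. It then satisfies $K_x+\sigma K_t\sigma=VK$ and $K(x,x)-\sigma K(x,x)\sigma=V(x)$. Taking traces gives

$$\frac d{dx}\operatorname{tr}K(x,x)=p(x)q(x).\tag{2.4}$$

Write the monodromy matrix as

$$\Phi(\pi,k)=D(k)I+X(k),\qquad X=\begin{pmatrix}a&b\\c&-a\end{pmatrix}.$$

The zeros of $\det X=1-D^2$ give the periodic and antiperiodic eigenvalues. The matrix

$$X(x,k)=\Phi(x,k)X(k)\Phi(x,k)^{-1}$$

is $\pi$-periodic in $x$. It is the traceless part of the transfer matrix from $x$ to $x+\pi$.

By (2.2),

$$(-1)^nX(n+z)\to-i\sin(\pi z)\,\sigma\quad\text{locally uniformly as }|n|\to\infty.\tag{2.5}$$

Hence for large $|n|$ the function $a$ has exactly one zero $k_n$ in $U_n=\{|k-n|\le1/4\}$, and $k_n-n\to0$. Put

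$$d_n=\|X(k_n)\|=\max(|b(k_n)|,|c(k_n)|).$$

**Lemma 7.** *There are constants $C_0,C$ such that, for large $|n|$:*

* *(a) $d_n\asymp\min_{U_n}\|X\|$;*
* *(b) $|b|+|c|\le|a|/2$ at every $k\in U_n$ with $|k-k_n|\ge C_0d_n$;*
* *(c) $C^{-1}d_n\le\Delta_n\le Cn^2d_n$.*

*Proof.* By (2.5), on $U_n$ we have $|a(k)|\asymp|k-k_n|$ and $b',c'=o(1)$. This gives (b). It also gives $\|X(k)\|\asymp d_n+|k-k_n|$, and hence (a).

For (c), consider first the Dirac case. The Dirichlet eigenvalues are the points where $(1,1)^T$ is an eigenvector of $X$, that is, the zeros of $2a+b-c$. By (b), both $\lambda_n^\pm$ and $\mu_n$ lie within $C_0d_n$ of $k_n$. Thus $\Delta_n\le Cd_n$.

For the reverse inequality write

$$(b+c)^2+(2a+b-c)(2a-b+c)=-4\det X=(k-\lambda_n^+)(k-\lambda_n^-)f_n(k).$$

The functions $f_n$ are uniformly bounded on $U_n$ by the maximum principle. Evaluating at $\mu_n$ gives $(b+c)(\mu_n)=O(\Delta_n)$. Differentiating at $\mu_n$, where $|(2a+b-c)'|\asymp1$, gives $(2a-b+c)(\mu_n)=O(\Delta_n)$. So $\|X(\mu_n)\|=O(\Delta_n)$, and (a) yields $d_n\asymp\Delta_n$.

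In the Hill case use $Z=(y'-iky,\,y'+iky)^T$, which satisfies

$$Z'=\big(-ik\sigma+O(|v|/|k|)\big)Z.\tag{2.6}$$

The traceless part $\widetilde X$ of its monodromy satisfies (2.5), and the Dirichlet condition is $Z_1=Z_2$. Since $\lambda=k^2$, the preceding argument gives $\Delta_n\asymp|n|\min_{U_n}\|\widetilde X\|$. Finally, $\widetilde X$ is conjugate to $X$ by a matrix with condition number $O(|n|)$. ∎

We may therefore replace $\Delta_n$ by $d_n$ in all three theorems.

## 3. Proof of Theorem 1

Since $d_n\to0$, it suffices to prove two implications.

### 3.1. If $0<h<h(v)$, then $d_n=O(e^{-2h|n|})$

Increase $h$ slightly so that the lines $\operatorname{Im}x=\pm h$ contain no poles. Choose a real $x_0$ such that the segment $x_0+i[-h,h]$ contains none either. Translation by $x_0$ conjugates $X(k)$ by $\Phi(x_0,k)$, so it changes $d_n$ by a bounded factor, by Lemma 7(a). We may thus take $x_0=0$.

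Because $\Phi$ is single-valued, the identity $\Phi(x+\pi,k)=\Phi(x,k)\Phi(\pi,k)$ holds throughout the strip. Hence $X(\pm ih,k_n)$ is the traceless part of the transfer matrix along a horizontal segment free of poles. It is therefore bounded in $n$.

Applying (2.2) along the vertical segments gives

$$\Phi(\pm ih,k_n)=e^{\pm nh\sigma}+o(e^{|n|h}).$$

Write $b,c$ for the values at $k_n$. For any $T$ with $\det T=1$,

$$(TX(k_n)T^{-1})_{12}=T_{11}^2b-T_{12}^2c,\qquad (TX(k_n)T^{-1})_{21}=T_{22}^2c-T_{21}^2b.$$

Of the two matrices $T=\Phi(\pm ih,k_n)$, one has $T_{11}\sim e^{|n|h}$ and the other has $T_{22}\sim e^{|n|h}$. Their off-diagonal entries are $o(e^{|n|h})$. Therefore

$$|b|\le Ce^{-2|n|h}+o(1)|c|,\qquad |c|\le Ce^{-2|n|h}+o(1)|b|.$$

Adding these inequalities proves the claim.

### 3.2. If $\limsup d_n^{1/|n|}\le e^{-2h}$, $0<h\le\infty$, then $v$ is monodromy-free in $S_h$

**Step 1: the contour.** Choose positive radii $\rho_n\ge C_0d_n$ with $\limsup\rho_n^{1/|n|}\le e^{-2h}$. For a large integer $n_0$, let $\Gamma$ consist of the counterclockwise circles

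$$\Gamma_0=\{|k|=n_0+\tfrac12\},\qquad \Gamma_n=\{|k-k_n|=\rho_n\}\subset U_n\quad(|n|>n_0).$$

Let $E$ be their closed common exterior. Outside the discs $U_n$, (2.2) gives $a\sim-i\sin\pi k$ and $b/a,\ c/a\to0$ as $|k|\to\infty$. Together with Lemma 7(b), this shows that $a\neq0$ and $|b|+|c|\le|a|/2$ on $E$.

Using the principal square root, define on $E$

$$w=a\sqrt{1+bc/a^2},\qquad r_+=\frac c{a+w},\qquad r_-=-\frac b{a+w}.$$

The vectors $(1,r_+)^T$ and $(r_-,1)^T$ are eigenvectors of $\Phi(\pi,k)$, with eigenvalues $D+w$ and $D-w$ respectively. The functions $r_\pm$ and $X/w$ are holomorphic and bounded on $E$.

Also $r_\pm\to0$ on the circles $|k|=m+\frac12$ as the integer $m$ tends to infinity. Cauchy's formula therefore gives, in the interior of $E$,

$$r_\pm(k)=\frac1{2\pi i}\oint_\Gamma\frac{r_\pm(z)}{k-z}\,dz.\tag{3.1}$$

**Step 2: the kernel.** Put

$$F_\pm(s)=\pm\frac1{2\pi}\oint_\Gamma r_\pm(z)e^{\pm izs}\,dz,\qquad F=\begin{pmatrix}0&F_-\\F_+&0\end{pmatrix}.\tag{3.2}$$

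The circle $\Gamma_n$ contributes at most $C\rho_ne^{|n||\operatorname{Im}s|+|s|}$. Hence **$F$ is holomorphic in $S_{2h}$**.

For $s>0$ we have $F(s)=O(e^{(n_0+1)s})$. Fix a large $R\ge n_0+2$. By (3.1) and Fubini's theorem,

$$r_\pm(k)=\int_0^\infty F_\pm(s)e^{\mp iks}\,ds\qquad(\mp\operatorname{Im}k\ge R).\tag{3.3}$$

**Step 3: the integral equation.** We claim that for each $x>0$ and almost every $t\in(-x,x)$,

$$K(x,t)+F(x+t)+\int_{-t}^xK(x,s)F(s+t)\,ds=0.\tag{3.4}$$

Let $\operatorname{Im}k\le-R$ and $\Psi(x,k)=\Phi(x,k)(1,r_+(k))^T$. In this half-plane $D-w\sim e^{i\pi k}$, so

$$|D+w|=|D-w|^{-1}\le Ce^{-\pi|\operatorname{Im}k|}.$$

Fix an integer $m$ with $m\pi\ge x$. Then $\Psi(m\pi,k)=O(e^{-m\pi|\operatorname{Im}k|})$. Gronwall's inequality, applied backwards from $m\pi$ to $x$, shows that $e^{ikx}\Psi(x,k)$ is bounded in the half-plane.

By (2.3) and (3.3),

$$e^{ikx}\Psi(x,k)=\binom10+\int_{-x}^\infty J(t)e^{ik(x-t)}\,dt.$$

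Here $J(t)=O(e^{(n_0+1)t})$ for $t>x$, and on $(-x,x)$ the function $J$ is the first column of the left side of (3.4).

The integral over $t>x$ is bounded for $\operatorname{Im}k\le-R$. Hence so is the entire function $\int_{-x}^xJ(t)e^{ik(x-t)}dt$. This function is plainly bounded for $\operatorname{Im}k\ge-R$, and it tends to zero along $\mathbb R$. By Liouville's theorem it vanishes, so $J=0$ almost everywhere on $(-x,x)$.

The second column of (3.4) follows in the same way from $\Phi(x,k)(r_-,1)^T$ in the half-plane $\operatorname{Im}k\ge R$.

**Step 4: continuation.** For $x\in S_h$ define an operator on row vectors $f\in L^2((-1,1);\mathbb C^2)$ by

$$(\mathcal F_xf)(t)=x\int_{-t}^1f(s)F\big(x(s+t)\big)\,ds.$$

Since $0\le s+t\le2$, this is a holomorphic family of Hilbert–Schmidt operators on $S_h$. Moreover $\mathcal F_0=0$. By the analytic Fredholm theorem,

$$f_x=-(I+\mathcal F_x)^{-1}F\big(x(1+\cdot)\big),$$

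computed row by row, is meromorphic in $S_h$ with values in $L^2$.

By (3.4), $f_x(t)=K(x,xt)$ for all $x>0$ outside a discrete set. Therefore, for every $k$,

$$e^{-ikx\sigma}+x\int_{-1}^1f_x(t)e^{-ikxt\sigma}\,dt$$

continues $\Phi(x,k)$ meromorphically from $(0,\infty)$ to $S_h$. The identity $\Phi(x+\pi,k)=\Phi(x,k)\Phi(\pi,k)$ shows that this continuation agrees with $\Phi$ on all of $\mathbb R$. Finally, $V=\Phi'(\cdot,0)\Phi(\cdot,0)^{-1}$ is meromorphic as well. This proves Theorem 1. ∎

## 4. Entire potentials of infinite degree

### 4.1. The upper bound

Let $V$ be entire. By (2.2), for $x\in[0,\pi]$,

$$X(x,k_n)=\begin{pmatrix}0&b(k_n)e^{-2inx}\\c(k_n)e^{2inx}&0\end{pmatrix}+o(1)\,d_n.$$

So if $\phi_n^\pm\to1$ uniformly on $[0,\pi]$, then for large $|n|$

$$d_n\le C\max_\pm\|I_n^\pm\|,\qquad I_n^\pm=\int_0^\pi X(x,k_n)e^{\pm2i|n|x}\phi_n^\pm(x)\,dx.\tag{4.1}$$

Let $B$ be as in Theorem 3. The slope of $\log B$ tends to infinity. Hence, for every $\varepsilon>0$,

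$$\frac{B(y+\varepsilon)}{B(y)}\to\infty,\qquad\text{and}\qquad B(y+t)\ge e^tB(y)\quad(t\ge0,\ y\text{ large}).\tag{4.2}$$

*Proof of (1)⇒(2) in Theorem 3.* On the lines $\operatorname{Im}x=\pm(y_n-2\varepsilon)$ we have $|v|\le B(y_n-\varepsilon)=o(n^2)$. By (2.6) and Gronwall's inequality, $\|X(x,k_n)\|\le e^{o(|n|)}$ there.

Take $\phi_n^\pm=1$ in (4.1) and use periodicity to move the integrals to these lines. This gives $d_n\le\exp(-2|n|(y_n-2\varepsilon)+o(|n|))$ for every $\varepsilon>0$. ∎

### 4.2. The determinant

Assume (2) of Theorem 3 and fix $\varepsilon\in(0,1)$. Constants may now depend on $\varepsilon$. Carry out §3.2 with $h=\infty$ and

$$\rho_n=e^{-2|n|(y_n-\varepsilon)}.$$

Take $n_0$ so large that, for $|n|>n_0$, we have $\rho_n\le e^{-2|n|}$ and the inequality in (4.2) holds at $y=y_n$. The regularized determinant

$$\tau(x)=\det\nolimits_2(I+\mathcal F_x)$$

is entire. See [Si] for the standard facts on determinants and singular values used below.

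**Lemma 8.** *For small $x>0$, $(\log\tau)''=-pq$.*

*Proof.* Let $F^0=F\cdot1_{(0,\infty)}$ on $\mathbb R$. For $j\ge2$ put

$$t_j(x)=\int_{(-\infty,x)^{j-1}}\operatorname{tr}\big[F^0(x+s_2)F^0(s_2+s_3)\cdots F^0(s_j+x)\big]\,ds_2\cdots ds_j.$$

The integrand vanishes unless every $s_i>-x$. For small $x$ the Neumann series for (3.4) converges uniformly. Since $\operatorname{tr}F=0$, it gives $\operatorname{tr}K(x,x)=\sum_{j\ge2}(-1)^jt_j(x)$.

After undoing the scaling, $\operatorname{tr}\mathcal F_x^j$ is the corresponding cyclic integral over $(-\infty,x)^j$. Splitting this domain according to which variable is largest gives $\operatorname{tr}\mathcal F_x^j=j\int_0^xt_j$. Hence

$$(\log\tau)'=\frac d{dx}\sum_{j\ge2}\frac{(-1)^{j-1}}j\operatorname{tr}\mathcal F_x^j=-\operatorname{tr}K(x,x).$$

Now use (2.4). ∎

**Lemma 9.** *If $0\le\operatorname{Re}x\le\pi$ and $y=|\operatorname{Im}x|$ is large, then $\log|\tau(x)|\le CB(y+3\varepsilon)$.*

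*Proof.* We split $\mathcal F_x$ into an operator of moderate norm and a sum of rank-one operators.

By (3.2), each of the two nonzero blocks of $\mathcal F_x$ is an integral over $z\in\Gamma$, with weight $O(|x|)\,|dz|$, of scalar kernels

$$e^{\zeta(s+t)}1_{s+t>0},\qquad \zeta=\pm izx.$$

If $\operatorname{Re}\zeta\le0$, this kernel is bounded by $1$. If $\operatorname{Re}\zeta>0$, it differs from $e^{\zeta(s+t)}$ by a kernel bounded by $1$. In the second case, for $z\in\Gamma_n$ with $|n|>n_0$, put $\zeta_n=\pm ik_nx$ and expand

$$e^{\zeta(s+t)}=\sum_{j\ge0}s^je^{\zeta_ns}\cdot\frac{(\zeta-\zeta_n)^j}{j!}e^{\zeta t}.$$

The factor involving $s$ does not depend on $z$. So each term still has rank at most one after integration over the relevant part of $\Gamma_n$.

Collect the bounded kernels and the whole contribution of $\Gamma_0$ into an operator $\mathcal S$. Then

$$\mathcal F_x=\mathcal S+\mathcal R,\qquad \|\mathcal S\|_{HS}\le e^{Cy},\qquad \mathcal R=\sum_{\pm}\sum_{|n|>n_0}\sum_{j\ge0}R^\pm_{n,j},$$

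where each $R^\pm_{n,j}$ has rank at most one and

$$\|R^\pm_{n,j}\|\le C\frac{(|x|\rho_n)^{j+1}}{j!}e^{2|n|y+2|x|}\le\exp\big(C_1y+2|n|(y+\varepsilon-y_n-j)\big).\tag{4.3}$$

Conjugation by $\sigma$ takes $\mathcal F_x$ to $-\mathcal F_x$. Thus $\tau^2=\prod(1-\nu_l^2)$, where $\nu_l$ are the eigenvalues of $\mathcal F_x$. Weyl's inequality gives

$$2\log|\tau|\le\sum_l\log\big(1+s_l(\mathcal F_x)^2\big),$$

where $s_l$ denotes the $l$-th singular value. We have $s_{2l}(\mathcal F_x)\le s_{2l-1}(\mathcal F_x)\le s_l(\mathcal S)+s_l(\mathcal R)$. Also $1+(\alpha+\beta)^2\le(1+\alpha^2)(1+\beta)^2$ for $\alpha,\beta\ge0$. Therefore

$$\log|\tau|\le\|\mathcal S\|_{HS}^2+2\log\det(I+|\mathcal R|)\le e^{Cy}+2\sum_{\pm,n,j}\log(1+\|R^\pm_{n,j}\|).\tag{4.4}$$

The last step uses the inequality of Rotfel'd and Seiler–Simon [SS]: for trace class operators, $\det(I+|T_1+T_2|)\le\det(I+|T_1|)\det(I+|T_2|)$.

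For $m\ge1$, the sum $\sum_{j\ge0}\log(1+e^{2m(t-j)})$ is at most $2e^{2mt}$ for all real $t$. It is at most $Cm(1+t)^2$ for $t\ge0$. By (4.3), the indices $|n|\le C_1y/\varepsilon$ therefore contribute $O(y^4)$ to (4.4).

For the other indices put $t_n=y+3\varepsilon-y_n$. Then $\|R^\pm_{n,j}\|\le e^{2|n|(t_n-\varepsilon-j)}$, and there are two cases.

* Indices with $t_n\le0$ contribute at most $C\sum_ne^{-2\varepsilon|n|}=O(1)$.
* If $t_n>0$, then (4.2) gives $|n|e^{t_n/2}\le\Lambda$, where $\Lambda=B(y+3\varepsilon)^{1/2}$. There are at most $2\Lambda$ such indices. Each contributes at most $C|n|(1+t_n)^2\le C\Lambda$.

Altogether $\log|\tau|\le e^{Cy}+C\Lambda^2$. Since $B$ grows faster than every exponential, the lemma follows. ∎

*Proof of (2)⇒(1) in Theorem 3.* Put $W=\sum_{j\ne0}v_je^{2ijx}/(4j^2)$, so that $W''=v_0-v$. Since $v$ is entire, Lemma 8 and the identity theorem give $\tau=e^{W+\ell}$ on $\mathbb C$, where $\ell$ is a polynomial of degree at most two.

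By Lemma 9, $\operatorname{Re}W\le CB(y+3\varepsilon)$ on the lines $\operatorname{Im}x=\pm y$. On each line $\operatorname{Re}W$ has mean zero, so its $L^1$ norm over a period is $O(B(y+3\varepsilon))$. Its $j$-th Fourier coefficient is

$$\frac{v_je^{\mp2jy}+\overline{v_{-j}}\,e^{\pm2jy}}{8j^2}.$$

Choose the line on which the first exponential is large. The second term in the numerator is then bounded, and we obtain

$$|v_j|e^{2|j|y}\le Cj^2B(y+3\varepsilon)\qquad(j\ne0).$$

Summing over $j$ and using (4.2) gives $\mathcal M(y-\varepsilon)\le CB(y+3\varepsilon)\le B(y+4\varepsilon)$ for large $y$. Since $\varepsilon$ was arbitrary, (1) follows. ∎

*Proof of Theorem 2 for $N=\infty$.* The function $\log\mathcal M$ is convex by the three lines theorem. It is superlinear because $\mathcal M(y)\ge|v_j|e^{2|j|y}$ for all $j$. Theorem 3 with $B=\mathcal M$ shows that the upper limit is at most $1$.

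Suppose it is smaller than $e^{-2\eta}$ for some $\eta>0$. Then (2) holds with $B(y)=\mathcal M(\max(y-\eta,0))$. By (1), $\mathcal M(y)\le\mathcal M(y-\eta/2)$ for large $y$, which is impossible. ∎

## 5. Trigonometric polynomials

We now prove (1.1) for both operators. Thus $p,q$ are trigonometric polynomials, and $u=pq$ has degree $N\ge1$. Define $s_n$ by $Ae^{2Ns_n}=n^2$, and put

$$G(\zeta)=\int_0^\zeta\frac{\sqrt{1-t}-1}{t}\,dt\qquad(|\zeta|\le1).$$

The nonconstant Taylor coefficients of $G$ are negative, and $e^{G(1)}=4/e^2$. In limits below, the two signs of $n$ are treated separately.

**Lemma 10.** *Let continuous matrix functions $H_n$ converge uniformly to $H$ on a compact interval. Let $\alpha(t)$ be the largest real part of an eigenvalue of $H(t)$. Then, uniformly for $t_1\le t_2$, the transfer matrix of $\dot Y=|n|H_nY$ from $t_1$ to $t_2$ has norm at most*

$$\exp\Big(|n|\int_{t_1}^{t_2}\alpha(t)\,dt+o(|n|)\Big).$$

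*Proof.* Fix $\varepsilon>0$. For each $t_0$, a rescaled triangular form of $H(t_0)$ gives an inner product with $\operatorname{Re}\langle H(t_0)Y,Y\rangle\le(\alpha(t_0)+\varepsilon)\langle Y,Y\rangle$. For $t$ near $t_0$ and large $|n|$, the same inequality holds for $H_n(t)$ with $\alpha(t)+2\varepsilon$. Cover the interval by finitely many such neighbourhoods and integrate. The changes of norm cost a factor independent of $n$. ∎

### 5.1. The upper bound

We estimate $I_n^-$ in (4.1). The estimate of $I_n^+$ is symmetric, using the upper half-plane and $u_{-N}$. Put

$$x=\xi-is_n,\qquad \zeta=u_Ne^{2iNx}/n^2=(u_N/A)e^{2iN\xi}.$$

Let $m$ be the largest index with $p_m\ne0$. Then $q_j=0$ for $j>N-m$. A constant diagonal conjugation replaces $(p,q)$ by $(p/\Lambda_n,\,q\Lambda_n)$, where $\Lambda_n=e^{2ms_n}/|n|$. It changes norms by at most a power of $|n|$.

After this conjugation, the coefficient matrix of (2.1) at $k=k_n$, divided by $|n|$, converges locally uniformly in $\xi$ to

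$$\begin{pmatrix}-i\operatorname{sgn}n&p_me^{2im\xi}\\A^{-1}q_{N-m}e^{2i(N-m)\xi}&i\operatorname{sgn}n\end{pmatrix}.$$

The eigenvalues of this matrix are $\pm i\sqrt{1-\zeta}$.

If $u_N=0$, take $\phi_n^-=1$ and integrate along $\operatorname{Im}\xi=-T$. Lemma 10 gives $\|I_n^-\|\le e^{-2|n|(s_n+T)+o(|n|)}$ for every $T$, which is more than we need.

If $u_N\ne0$, put $\chi(\zeta)=\zeta e^{G(\zeta)}$. The function $\zeta\chi'/\chi=\sqrt{1-\zeta}$ has positive real part in the unit disc, so $|\chi|$ increases strictly along rays. On the unit circle $|\chi|\ge4/e^2$. Hence for $0<r<4/e^2$, the set $|\chi|=r$ is a smooth star-shaped curve in the open disc. It lifts to a periodic curve $\mathcal C$ in the $\xi$-plane that does not depend on $n$.

Along $\mathcal C$, the differential $d\log\chi=2iN\sqrt{1-\zeta}\,d\xi$ is purely imaginary. Lemma 10, applied over two periods of $\mathcal C$, therefore gives $\|X(x,k_n)\|\le e^{o(|n|)}$ on $\mathcal C$.

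Choose $\phi_n^-=\exp(-|n|G(\zeta)/N)$. This function is periodic, holomorphic where $|\zeta|<1$, and equal to $1+O(1/|n|)$ for real $x$. On $\mathcal C$,

$$|e^{-2i|n|x}\phi_n^-|=\Big(\frac{|u_N|}{rn^2}\Big)^{|n|/N}.$$

Move the integral to $\mathcal C$ and then let $r\uparrow4/e^2$. We obtain

$$d_n\le\Big(\frac{e^2A}{4n^2}\Big)^{|n|/N}e^{o(|n|)}.$$

### 5.2. The lower bound

The reflection $x\mapsto-x$, $k\mapsto-k$ inverts the monodromy and exchanges $d_n$ with $d_{-n}$. So we may assume $|u_N|=A$.

Suppose that the upper limit in (1.1) is smaller than claimed. Then for some $\theta<1$ we can construct the contour $\Gamma$ of §3.2 with

$$\rho_n=\theta^{|n|}\Big(\frac{e^2A}{4n^2}\Big)^{|n|/N}.\tag{5.1}$$

We will deduce that $u$ is bounded on a curve along which it tends to infinity.

**Step 1: a trace formula.** Let $\Pi(x,k)=X(x,k)/w(k)$. For real $x$, (2.2) applied to the translated potential shows that $\Pi\to\sigma$ on the circles $|k|=m+\frac12$. Hence

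$$\Pi(x,k)=\sigma+\frac1{2\pi i}\oint_\Gamma\frac{\Pi(x,z)}{k-z}\,dz.$$

Insert this into $\partial_x\Pi=[-ik\sigma+V,\Pi]$, and use the same equation under the integral. The result is $[V,\sigma]=\frac1{2\pi}\oint_\Gamma[\sigma,\Pi]\,dz$. Its $(1,2)$ entry is

$$p(x)=-\frac1{2\pi}\oint_\Gamma\Pi_{12}(x,z)\,dz.$$

By (5.1) both sides are entire, so this holds for all $x\in\mathbb C$. Now $\Pi_{12}$ is a quadratic form in the first row of $\Phi$, and its coefficients are bounded on $\Gamma$ because $X/w$ is. Thus, with $C$ independent of $x\in\mathbb C$,

$$|p(x)|\le C\oint_\Gamma\big(|\Phi_{11}(x,z)|^2+|\Phi_{12}(x,z)|^2\big)\,|dz|.\tag{5.2}$$

**Step 2: the curve.** Choose a real $x_0$ with $u_Ne^{2iNx_0}=A$. For large $\operatorname{Re}\xi$,

$$\sqrt{u(x_0-i\xi)}=\sqrt A\,e^{N\xi}\Big(1+\sum_{j\ge1}c_je^{-2j\xi}\Big).$$

In the half-strip $|\operatorname{Im}\xi|<1$, termwise integration gives a primitive of the form $N^{-1}\sqrt A\,e^{Ns(\xi)}$, with $s(\xi)=\xi+O(e^{-\operatorname{Re}\xi})$. A term linear in $\xi$ can occur only for $N\ge2$, and it is covered by this error.

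By Rouché's theorem, $s(\xi)$ has a holomorphic inverse in a smaller half-strip. By Cauchy's estimates, for real $s\ge s_*$ with $s_*$ large,

$$\xi(s)-s,\quad\dot\xi-1,\quad\ddot\xi=O(e^{-s}).$$

On the curve $x(s)=x_0-i\xi(s)$ we have

$$\sqrt u\,\dot\xi=\omega(s):=\sqrt A\,e^{Ns}>0.$$

In a sufficiently low half-plane $p$ and $q$ have no zeros. Choose a holomorphic $g$ there with $g^2=\sqrt u/p$. Both $g'/g$ and its derivative are bounded along the curve. The columns $Y$ of

$$\widetilde\Phi(s,z)=\operatorname{diag}(g,g^{-1})\,\Phi(x(s),z)$$

satisfy

$$\dot Y=\begin{pmatrix}-\kappa&-i\omega\\-i\omega&\kappa\end{pmatrix}Y,\qquad \kappa=\dot\xi\,(z+ig'/g).\tag{5.3}$$

Multiplying (5.2) by $|g|^2$ gives

$$|u(x(s))|^{1/2}\le C\oint_\Gamma\|\widetilde\Phi(s,z)\|^2\,|dz|.\tag{5.4}$$

**Step 3: bounds uniform in $s$.** We claim that, uniformly for $z\in\Gamma_n$,

$$\sup_{s\ge s_*}\|\widetilde\Phi(s,z)\|^2\le\Big(\frac{4n^2}{e^2A}\Big)^{|n|/N}e^{o(|n|)}.\tag{5.5}$$

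For such $z$ we have $\kappa=n\dot\xi+O(1)$ and $\dot\kappa=O(|n|)$. Fix $T>0$ and consider three ranges of $s$.

*First range: $s_*\le s\le s_n-T$.* Gronwall's inequality along a horizontal and a vertical segment gives $|Y(s_*)|\le Ce^{|n|\operatorname{Re}\xi(s_*)}$. By (5.3), $\frac d{ds}\log|Y|\le|\operatorname{Re}\kappa|\le|n|\operatorname{Re}\dot\xi+C$. So in this range

$$\log|Y|\le|n|(s_n-T)+o(|n|).$$

*Second range: $s=s_n+t$ with $-T\le t\le1$.* The matrix in (5.3), divided by $|n|$, converges uniformly to a matrix with eigenvalues $\pm\sqrt{1-e^{2Nt}}$. By Lemma 10, $\log|Y|$ increases by at most

$$|n|\int_{-T}^0\sqrt{1-e^{2Nt}}\,dt+o(|n|)=|n|\Big(T+\frac{G(1)-G(e^{-2NT})}{2N}\Big)+o(|n|).$$

*Third range: $s\ge s_n+1$.* Here $\omega\ge2|\kappa|$ for large $|n|$. The quantity

$$\mathcal E=|Y|^2-2\frac{\operatorname{Re}\kappa}\omega\operatorname{Im}(\overline{Y_1}Y_2)$$

therefore lies between $\frac12|Y|^2$ and $\frac32|Y|^2$. Direct differentiation using (5.3) gives

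$$\dot{\mathcal E}=-4\frac{\operatorname{Re}\kappa\,\operatorname{Im}\kappa}\omega\operatorname{Re}(\overline{Y_1}Y_2)-2\,\frac d{ds}\Big(\frac{\operatorname{Re}\kappa}\omega\Big)\operatorname{Im}(\overline{Y_1}Y_2).$$

Hence

$$|\dot{\mathcal E}|\le C\,\frac{|\kappa||\operatorname{Im}\kappa|+|\kappa|+|\dot\kappa|}{\omega}\,\mathcal E.\tag{5.6}$$

In this range $\operatorname{Im}\kappa=O(1+|n|e^{-s_n})$, so the numerator is $o(n^2)$. Also $\int_{s_n}^\infty ds/\omega=1/(N|n|)$. Thus $\log|Y|$ increases by at most $o(|n|)$.

Adding the three estimates and letting $T\to\infty$ gives $\log|Y|\le|n|\big(s_n+G(1)/(2N)\big)+o(|n|)$. This is (5.5).

For $z$ in a fixed compact set, (5.6) holds for all large $s$ with a bounded numerator. So $\widetilde\Phi$ is also bounded uniformly in $s$ on any finite union of circles of $\Gamma$.

**Step 4: conclusion.** By (5.1), (5.4) and (5.5),

$$\sup_{s\ge s_*}|u(x(s))|^{1/2}\le C+C\sum_{|n|>n_0}\theta^{|n|}e^{o(|n|)}<\infty.$$

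But $|u(x(s))|\sim Ae^{2Ns}$. This contradiction proves (1.1) and completes the proof of Theorem 2. ∎

## 6. Proofs of the corollaries

**Corollary 4.** For $N<\infty$ use (1.1). For $N=\infty$ we have $y_n=o(\log n)$, and Theorem 2 gives $\log(1/\Delta_n)=2ny_n+o(n)$ along a subsequence. The upper limit is therefore infinite. Finally, $\Delta_n\le C^n/(n!)^2$ forces $N\le1$. ∎

**Corollary 5.** By their Lax representations, these flows conserve $D(k)$. For KdV and defocusing NLS the operator is self-adjoint, so $\Delta_n\asymp\gamma_n$. Theorem 1 then shows that $h$ is conserved.

For focusing NLS we have $q=-\bar p$, so $\Phi(\pi,k)\in SU(2)$ for real $k$. On $\mathbb R$, therefore, $a$ is purely imaginary and $\|X\|^2=1-D^2$. By reflection, the unique zero $k_n$ of $a$ in $U_n$ is real. Lemma 7(a) gives

$$d_n^2\asymp\min_{k\in U_n\cap\mathbb R}\big(1-D(k)^2\big).$$

The right side is conserved, and Theorem 1 applies again.

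A potential holomorphic in $S_r$ is monodromy-free there. This gives the meromorphic continuation at all times.

Now let the KdV datum have finite degree $N\ge1$. By Corollary 4, whenever $v(t)$ has no poles it is a trigonometric polynomial of degree exactly $N$. Suppose such times accumulate at $t_0$. Then $v(t_0)$ and $v_t(t_0)$ have degree at most $N$, and so $v(t_0)$ has degree exactly $N$. But then $6vv_x-v_{xxx}$ has degree $2N$ at $t_0$, a contradiction. ∎

**Corollary 6.** For small real $t$, replacing $v$ by $v(\cdot+it)$ conjugates the monodromy, so it preserves $\gamma_n$. With the appropriate sign of $t$, this replacement strictly increases $h(v)$ in the first case and strictly decreases $A$ in the second.

Apply Theorem 1, or (1.1), to both potentials. The relevant upper limit is strictly smaller for $|\gamma_n|$ than for $\Delta_n$. This proves the first assertion.

By [DM4, GT], the root functions of the periodic or antiperiodic problem contain a Riesz basis only if $|\delta_n|/|\gamma_n|$ is bounded over the large $|n|$ of the corresponding parity with $\gamma_n\ne0$. This proves the second assertion if infinitely many of the indices just found have $\gamma_n\neq0$.

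Otherwise $\gamma_n=0\ne\delta_n$ for some large $|n|$. By Lemma 7, $X$ does not vanish on $U_n$. The double eigenvalue therefore has geometric multiplicity one, and the eigenfunctions are incomplete. ∎

## References

[An] B. Anahtarci, *High-index asymptotics of Mathieu spectral gaps and splittings*, arXiv:2610.12751; *Dirichlet deviations for Hill operators with two exponential terms of equal modulus*, arXiv:2611.41296.

[AS] J. Avron, B. Simon, *The asymptotics of the gap in the Mathieu equation*, Ann. Physics 134 (1981).

[DG] J. J. Duistermaat, F. A. Grünbaum, *Differential equations in the spectral parameter*, Comm. Math. Phys. 103 (1986).

[DM1] P. Djakov, B. Mityagin, *Spectral gaps of the periodic Schrödinger operator when its potential is an entire function*, Adv. Appl. Math. 31 (2003).

[DM2] P. Djakov, B. Mityagin, *Instability zones of periodic 1-dimensional Schrödinger and Dirac operators*, Russian Math. Surveys 61 (2006).

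[DM3] P. Djakov, B. Mityagin, *Convergence of spectral decompositions of Hill operators with trigonometric polynomial potentials*, Math. Ann. 351 (2011); *Divergence of spectral decompositions of Hill operators with two exponential term potentials*, arXiv:1210.3907.

[DM4] P. Djakov, B. Mityagin, *Criteria for existence of Riesz bases consisting of root functions of Hill and 1D Dirac operators*, J. Funct. Anal. 263 (2012).

[DM5] P. Djakov, B. Mityagin, *Asymptotic formulas for spectral gaps and deviations of Hill and 1D Dirac operators*, arXiv:1309.1751.

[Do] A. V. Domrin, *Meromorphic extension of solutions of soliton equations*, Izv. Math. 74 (2010); *Tau functions of solutions of soliton equations*, Izv. Math. 85 (2021).

[GK] B. Grébert, T. Kappeler, *The Defocusing NLS Equation and Its Normal Form*, EMS, 2014.

[Gr] A. Grigis, *Estimations asymptotiques des intervalles d'instabilité pour l'équation de Hill*, Ann. Sci. École Norm. Sup. 20 (1987).

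[GT] F. Gesztesy, V. Tkachenko, *A Schauder and Riesz basis criterion for non-self-adjoint Schrödinger operators with periodic and antiperiodic boundary conditions*, J. Differential Equations 253 (2012).

[GW] F. Gesztesy, R. Weikard, *Picard potentials and Hill's equation on a torus*, Acta Math. 176 (1996).

[Ha] E. Harrell, *On the effect of the boundary conditions on the eigenvalues of ordinary differential equations*, Amer. J. Math., supplement (1981).

[Ho] H. Hochstadt, *Estimates on the stability intervals for Hill's equation*, Proc. Amer. Math. Soc. 14 (1963).

[KM] T. Kappeler, B. Mityagin, *Estimates for periodic and Dirichlet eigenvalues of the Schrödinger operator*, SIAM J. Math. Anal. 33 (2001).

[Ma] V. A. Marchenko, *Sturm–Liouville Operators and Applications*, Birkhäuser, 1986.

[MO] V. A. Marchenko, I. V. Ostrovskii, *A characterization of the spectrum of Hill's operator*, Mat. Sb. 97 (1975).

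[P] J. Pöschel, *Hill's potentials in weighted Sobolev spaces and their spectral gaps*, Math. Ann. 349 (2011); arXiv:0908.0491.

[Ra] T. Ramond, *Intervalles d'instabilité pour une équation de Hill à potentiel méromorphe*, Bull. Soc. Math. France 121 (1993).

[Ry] A. Rybkin, *Spatial analyticity of solutions to integrable systems. I. The KdV case*, arXiv:1109.6084.

[Si] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., AMS, 2005.

[SS] E. Seiler, B. Simon, *An inequality among determinants*, Proc. Nat. Acad. Sci. USA 72 (1975).

[Tk] V. Tkachenko, *Characterization of Hill operators with analytic potentials*, Integral Equations Operator Theory 41 (2001).

[Tr] E. Trubowitz, *The inverse problem for periodic potentials*, Comm. Pure Appl. Math. 30 (1977).
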